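\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem*{ultra}{Ultrafilter Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the sliding window theorem\\ of Alon and Feldheim}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Slide a window of length $k$ along an i.i.d.\ sequence, and record at each
position the value of a fixed measurable function $f$. Alon and Feldheim
proved that $\ell$ consecutive values are monotone with probability bounded
below in terms of $k$ and $\ell$ alone. We give a short new proof of this
theorem and of its counterpart for functions with a finite range.

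The proof evaluates one iterated limit in two ways, by stationarity and by
Fubini's theorem. It needs no combinatorial lemma.
\end{abstract}

\section{Introduction}\label{sec: intro}

This note shows that a theorem on sliding window processes, first obtained
through Ramsey theory, follows from a simple principle: a stationary process
with no randomness is constant. Throughout, $U_1,U_2,\dots$ are i.i.d.\ real
random variables with an arbitrary law. A measurable function $f$ on $\R^k$
defines the \emph{$k$-block factor}
\[
Z^f_i=f(U_i,\dots,U_{i+k-1}),\qquad i\in\N .
\]
The constants below depend neither on $f$ nor on the law of the $U_i$.

Our subject is the main theorem of \cite{AF}:

\begin{theorem}[Alon and Feldheim]\label{thm: cont}
Given $k,\ell\in\N$, there is $p_{k,\ell}>0$ such that, for any measurable
$f:\R^k\to\R$, at least one of the events
\[
\{Z^f_1<\dots<Z^f_\ell\},\qquad
\{Z^f_1=\dots=Z^f_\ell\},\qquad
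\{Z^f_1>\dots>Z^f_\ell\}
\]
has probability greater than $p_{k,\ell}$.
\end{theorem}

As in \cite{AF}, we obtain it from the version with a finite range:

\begin{theorem}[Alon and Feldheim]\label{thm: disc}
Given $k,\ell,r\in\N$, there is $p_{k,\ell,r}>0$ such that any measurable
$f:\R^k\to\{1,\dots,r\}$ satisfies
\[
\P(Z^f_1=\dots=Z^f_\ell)>p_{k,\ell,r}.
\]
\end{theorem}

\begin{proof}[Deduction of Theorem~\ref{thm: cont} from
Theorem~\ref{thm: disc}]
We may assume that $\ell\ge2$. The process $\sgn(Z^f_{i+1}-Z^f_i)$ is a
$(k+1)$-block factor with at most three values. Its first $\ell-1$ terms
agree exactly when one of the three events occurs. Hence
$p_{k,\ell}=\frac13\,p_{k+1,\ell-1,3}$ will do.
\end{proof}

For $r=2$ we recover the statement about runs in binary processes.

\begin{cor}
For any measurable $f:\R^k\to\{0,1\}$ there is $b\in\{0,1\}$ with
$\P(Z^f_1=\dots=Z^f_\ell=b)>\frac12\,p_{k,\ell,2}$.
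\end{cor}

We prove both theorems in full, including the uniformity in $f$. Our argument
uses ultrafilters, however, and does not compute the constants. The earlier
proofs also supply explicit values, which are reciprocals of towers of
exponentials, and it is shown in \cite{AF} that tower-type decay cannot be
avoided.

\section{Background and motivation}\label{sec: background}

Block factors are the basic examples of stationary finitely dependent
processes, and it was long unknown whether there are any others. Aaronson,
Gilat, Keane and de Valk \cite{AGKV} constructed $1$-dependent processes that
are not $2$-block factors, and Burton, Goulet and Meester \cite{BGM} found one
that is not a block factor at all. Theorem~\ref{thm: disc} separates the two
classes in a natural way: it forbids a block factor to be a proper coloring
of $\Z$ with finitely many colors, while Holroyd and Liggett \cite{HL}
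constructed a stationary $1$-dependent proper $4$-coloring. The case $\ell=2$
of the theorem goes back, in the language of distributed computing, to Naor
\cite{Naor}, who built on work of Linial \cite{Linial}.

We know of two earlier approaches. Alon and Feldheim average over a large
finite sample, in which they find a monochromatic path by combining a bound
on the chromatic number of increasing de Bruijn graphs with a theorem of
Chv\'atal \cite{Chvatal}. Such a path can also be found by the repeated
pigeonhole argument of Moshkovitz and Shapira \cite{MS}. Holroyd, Schramm and
Wilson \cite[Section~2]{HSW} give the most direct earlier proof known to us;
see also \cite[Section~4]{HL}. They treat $\ell=2$, and general $\ell$ follows
by applying their result to $(Z^f_i,\dots,Z^f_{i+\ell-2})$. They replace $f$
by the set of values whose conditional probability, given the first $k-1$
variables, is at least a suitable threshold, and then control the resulting
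error. Both approaches shorten the window one step at a time, and at each step
build a new coloring with exponentially more colors.

The proof below has no auxiliary colorings, thresholds or finite sample, and
it treats all $k$, $\ell$ and $r$ at once. Its tool, the iterated limit along
an ultrafilter, is classical. It is the basis of the well-known ultrafilter
proof of Ramsey's theorem (see \cite[Section~2]{DiNasso}), which suggested our
argument. What we believe to be new here is to put the ultrafilter on the
probability space itself, and to have it contain the sets of full measure.
Fubini's theorem then does the work of both the Ramsey-type statement and the
averaging, and the Borel--Cantelli lemma gives the uniformity in $f$.

\section{Proof of the results}\label{sec: proof}

It remains to prove Theorem~\ref{thm: disc}. Apart from basic measure theory
we need only the following standard consequence of Zorn's lemma (see
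\cite[Section~1.1]{DGL}).

\begin{ultra}
Let $\mathcal F$ be a family of subsets of a set $X$, any finitely many of
which have a common point. Then $\mathcal F$ is contained in an
\emph{ultrafilter}, that is, a family of nonempty subsets of $X$ that is
closed under finite intersections and contains exactly one part of each
finite partition of $X$.
\end{ultra}

Fix an ultrafilter on $I=(0,1)$ containing all sets of Lebesgue measure one,
and an ultrafilter on $\N$ containing all cofinite sets. Let $\varphi$ be any
function on $I$ or on $\N$ with finitely many values, measurable or not.
Exactly one of its level sets belongs to the ultrafilter, and we write
$\lim\varphi$ for the corresponding value. Since the ultrafilter is closed
under intersection, this limit obeys two rules.
\begin{enumerate}
\item[(a)] If $\varphi=c$ on a member of the ultrafilter, then
$\lim\varphi=c$. In particular, this applies if $\varphi(x)=c$ for almost
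every $x\in I$, or if $\varphi(m)=c$ for all large $m\in\N$.
\item[(b)] $\lim F(\varphi_1,\dots,\varphi_\ell)
=F(\lim\varphi_1,\dots,\lim\varphi_\ell)$ for every function $F$. Indeed, the
$\varphi_i$ all equal their limits on a common member of the ultrafilter.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm: disc}]
Composing $f$ in each variable with the quantile function of $U_1$, we may
assume that the $U_i$ are uniform on $I$. If the theorem fails, then for each
$m\in\N$ there is a measurable $f_m:I^k\to\{1,\dots,r\}$ with
$\P(Z_1^{f_m}=\dots=Z_\ell^{f_m})\le2^{-m}$. Put $n=k+\ell-1$, and define
functions on $I^n\times\N$ by
\[
\varphi_i(x,m)=f_m(x_i,\dots,x_{i+k-1})\quad(1\le i\le\ell),
\qquad
\psi=\ind\{\varphi_1=\dots=\varphi_\ell\}.
\]
We apply to them the iterated limit
\[
L=\lim_{x_1}\,\lim_{x_2}\cdots\lim_{x_n}\,\lim_m ,
\]
taken from the inside out, and compute $L\psi$ in two ways.

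A limit in a variable on which a function does not depend has no effect.
Deleting these limits and renaming the remaining variables gives
\begin{equation}\label{eq: stationary}
L\varphi_i=\lim_{y_1}\cdots\lim_{y_k}\,\lim_m f_m(y_1,\dots,y_k),
\end{equation}
which is the same for every $i$. By (b), applied to each of the limits,
\[
L\psi=\ind\{L\varphi_1=\dots=L\varphi_\ell\}=1 .
\]

On the other hand, $\int_{I^n}\psi(x,m)\,dx\le2^{-m}$. By the Borel--Cantelli
lemma, for almost every $x$ we have $\psi(x,m)=0$ for all large $m$, and so
$\lim_m\psi(x,m)=0$. Now, if a function of $(x_1,\dots,x_j)$ vanishes outside
a null set, then its limit in $x_j$ vanishes for almost every
$(x_1,\dots,x_{j-1})$. This follows from (a), because almost every section of
a null set is null, by Fubini's theorem. Using this for $j=n,\dots,1$ we get
$L\psi=0$, a contradiction.
\end{proof}

No two limits were interchanged. Also, Fubini's theorem was applied only to
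null sets, so the intermediate limits need not be measurable.

\subsection{The shape of the window is irrelevant}

Identity \eqref{eq: stationary} uses only the fact that the indices in a
window increase. The same proof therefore gives more.

\begin{propos}\label{prop: all}
Given $k,n,r\in\N$ with $k\le n$, there is $p>0$ with the following property.
For any measurable $f:\R^k\to\{1,\dots,r\}$, with probability greater than $p$
all the values $f(U_{j_1},\dots,U_{j_k})$, $1\le j_1<\dots<j_k\le n$,
coincide.
\end{propos}

\begin{proof}
Repeat the proof above with one function
$\varphi_J(x,m)=f_m(x_{j_1},\dots,x_{j_k})$ for each increasing $k$-tuple $J$,
and with $\psi$ the indicator that all the $\varphi_J$ agree. Each
$L\varphi_J$ equals the right-hand side of \eqref{eq: stationary}, and the
rest is unchanged.
\end{proof}

This covers variables indexed by a lattice, a setting also considered in the
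journal version of \cite{AF}. Let $(U_v)_{v\in\Z^d}$ be i.i.d., let
$W=\{w_1<\dots<w_k\}\subset\Z^d$ be listed in lexicographic order, and put
$Z_v=f(U_{v+w_1},\dots,U_{v+w_k})$. Translations preserve the lexicographic
order. Hence, for any finite nonempty $B\subset\Z^d$, we may list $B+W$ in
this order and apply Proposition~\ref{prop: all} with $n=|B+W|$. It shows that
$Z$ is constant on $B$ with probability bounded below in terms of $W$, $B$ and
$r$ alone.

\end{document}
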